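\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}

\newcommand{\lc}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[An elementary proof of a Calder\'on--Zygmund estimate]
{An elementary proof of the Calder\'on--Zygmund estimate of Pramanik, Rogers and Seeger}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Calder\'on--Zygmund estimate of Pramanik, Rogers
and Seeger, including its logarithmic bound. The proof compares two scales at a
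time and uses neither maximal theorems nor complex interpolation.
\end{abstract}

\maketitle

This note concerns the last step in many endpoint regularity theorems, in which
sharp bounds for the dyadic pieces of an operator have to be added up without
loss. Spherical means provide a typical example.

Write $\sigma$ for surface measure on $S^{d-1}$, $d\ge2$, and $\Pi_k$,
$k\ge 0$, for the usual inhomogeneous Littlewood--Paley operators. For
$2<p<\infty$ it is easy to see that
$$\|\Pi_k(f*\sigma)\|_p\le C\,2^{-k(d-1)/p}\|f\|_p .$$
The triangle inequality then gives any gain of fewer than $(d-1)/p$
derivatives. The endpoint is reached by the $BMO$ methods of Fefferman and Stein
\cite{FS}. In terms of the Triebel--Lizorkin quasinorms
$$\|f\|_{F^p_{\alpha,r}}=\Big\|\Big(\sum_{k\ge0}|2^{k\alpha}\Pi_kf|^r\Big)^{1/r}\Big\|_p\,,$$
Pramanik, Rogers and Seeger \cite{PRS} obtained the stronger inequality
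\begin{equation}\label{spherical}
\|f*\sigma\|_{F^p_{(d-1)/p,\,r}}\le C_{p,r}\|f\|_{F^p_{0,p}},
\qquad 2<p<\infty,\quad r>0.
\end{equation}
They derived it from a general theorem which has since been used elsewhere, for
instance for averages over curves in $\bbR^4$ \cite[Appendix A]{BGHS}.

Their proof applies the Fefferman--Stein inequality for the sharp maximal
function. It then linearizes, splits the sum into three ranges according to the
size of a cube that depends on the point, and interpolates an analytic family of
vector-valued operators. Separate arguments handle large cubes and $r>1$. The
sharp function is also the tool in the related work \cite{RS} and, recently, in
\cite{GS}, and we know of no earlier proof of the theorem that avoids it.

We use instead an inequality for sequences of numbers, proved by applying
H\"older's inequality with a weight centered at the largest term. It reduces the
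theorem, for all $r$ at once, to a bound for integrals $\int u_j^{p-1}u_k$ with
$j\le k$, where $u_k$ is a majorant of the $k$th piece. Since $u_j$ is
essentially constant at scale $2^{-j}$, we may replace $u_k$ by its averages at
this one scale. These averages are small by the hypotheses of the theorem.

Two ingredients are retained from \cite{PRS}: an $L^\infty$ bound for averages
over a cube, to be interpolated with an $L^q$ bound, and the use of H\"older's
inequality on logarithmically many scales. The principle of controlling a sum
through the interactions of pairs of its terms is also well known. Carbery
\cite{Ca} bounded $\|\sum_k u_k\|_p$ in this way for integers $p\ge2$, and his
inequality was sharpened in \cite{CDIMW}. Estimates which decay in the ratio of
two frequencies are standard in proofs of refined Sobolev and Strichartz
inequalities (see \cite{KV}), and they underlie recent endpoint maximal
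estimates \cite{ALW}, \cite{LZ}. No result of these papers is needed below.

The theorem is stated and proved in \S\ref{czsect}. In \S\ref{applsect} we
return to \eqref{spherical} and comment on the other applications.

\section{The Calder\'on--Zygmund estimate}\label{czsect}

Let $K_1,K_2,\dots$ be bounded continuous functions on $\bbR^d\times\bbR^d$,
and let $\zeta\in\cS(\bbR^d)$. For Schwartz functions $f$ put
$$T_kf(x)=\int K_k(x,y)f(y)\,dy,\qquad P_kf=\zeta_k*f,\qquad
\zeta_k=2^{kd}\zeta(2^k\cdot).$$

\begin{theorem}[\cite{PRS}]\label{czthm}
Fix $0<a<d$, $\eps>0$, $1<q<p<\infty$ and $0<r\le p$. Suppose that for all
$k\ge1$
\begin{align}
\|T_k\|_{L^p\to L^p}&\le A\,2^{-ka/p},\label{Lphyp}\\
\|T_k\|_{L^q\to L^q}&\le B_0\,2^{-ka/q}.\label{Lqhyp}
\end{align}
Suppose also that, for some $\Gamma\ge1$, one can assign to every cube $Q$ a
measurable set $\cE_Q$ with
\begin{equation}\label{excset}
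|\cE_Q|\le\Gamma\max\{|Q|^{1-a/d},|Q|\},
\end{equation}
in such a way that, whenever $k\ge1$ and $2^k\diam(Q)\ge1$,
\begin{equation}\label{kernelhyp}
\sup_{x\in Q}\int_{\bbR^d\setminus\cE_Q}|K_k(x,y)|\,dy
\le B_1\max\big\{(2^k\diam(Q))^{-\eps},2^{-k\eps}\big\}.
\end{equation}
Then, with $\cB=B_0^{q/p}(A\Gamma^{1/p}+B_1)^{1-q/p}$ and
$C=C(d,\zeta,a,\eps,p,q,r)$,
\begin{equation}\label{concl}
\Big\|\Big(\sum_k|2^{ka/p}P_kT_kf_k|^r\Big)^{1/r}\Big\|_p
\le CA\Big[\log\Big(3+\frac{\cB}{A}\Big)\Big]^{\frac1r-\frac1p}
\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}.
\end{equation}
\end{theorem}

The range $0<r\le p$ is left implicit in the statement in \cite{PRS}, and is the
range treated in the proof there. For $r>p$ the case $r=p$ gives \eqref{concl}
without the logarithmic factor. A negative power of the logarithm is impossible,
since $B_1$ can be increased at will.

We may assume $A,B_0>0$, as otherwise every $T_k$ vanishes. We shall work with
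bounded measurable functions of compact support. The integral defining $T_k$
makes sense for them, and \eqref{Lphyp} and \eqref{Lqhyp} extend to them by
mollification and Fatou's lemma.

The proof needs two lemmas. For $j\ge1$ let $Q_j(x)$ be the axis-parallel cube
with center $x$ and diameter $2^{-j}$, and set
$$\cA_jg(x)=\fint_{Q_j(x)}g=\frac1{|Q_j(x)|}\int_{Q_j(x)}g(y)\,dy .$$
Thus $\cA_j$ is convolution with an even nonnegative function of integral one.
The first lemma says that averaging $|T_kh|$ at a scale coarser than $2^{-k}$
produces a gain.\footnote{We write $X\lc Y$ if $X\le CY$ with $C$ depending only
on $d,\zeta,a,\eps,p,q,r$.}

\begin{lemma}\label{avlemma}
Let $\eps_0=\min\{a/p,\eps\}$ and $\delta=(1-q/p)\eps_0$. Under the hypotheses
of Theorem \ref{czthm}, for $1\le j\le k$ and bounded $h$ of compact support,
$$2^{ka/p}\big\|\cA_j|T_kh|\big\|_p\lc\cB\,2^{-\delta(k-j)}\|h\|_p .$$
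\end{lemma}

\begin{proof}
Let $Sh=\cA_j|T_kh|$. Fix $x$ and put $Q=Q_j(x)$. Since $|Q|\le1$, we have
$|\cE_Q|/|Q|\lc\Gamma2^{ja}$ by \eqref{excset}. We use H\"older's inequality and
\eqref{Lphyp} for the part of $h$ on $\cE_Q$, and \eqref{kernelhyp} for the
rest:
\begin{align*}
Sh(x)&\le|Q|^{-1/p}\big\|T_k[h\chi_{\cE_Q}]\big\|_p+B_12^{-\eps(k-j)}\|h\|_\infty\\
&\lc\big(A\Gamma^{1/p}2^{-(k-j)a/p}+B_12^{-\eps(k-j)}\big)\|h\|_\infty .
\end{align*}
Hence $\|Sh\|_\infty\le M\|h\|_\infty$ with
$M=C(A\Gamma^{1/p}+B_1)2^{-\eps_0(k-j)}$. Also
$\|Sh\|_q\le B_02^{-ka/q}\|h\|_q$, by \eqref{Lqhyp}.

The claim now follows by Marcinkiewicz's argument. As $S$ is sublinear,
$Sh\le S[h\chi_{\{|h|>\lambda\}}]+M\lambda$ for each $\lambda>0$, so that
$$|\{Sh>2M\lambda\}|\le(M\lambda)^{-q}B_0^q\,2^{-ka}\int_{\{|h|>\lambda\}}|h|^q .$$
Multiplying by $p(2M)^p\lambda^{p-1}$ and integrating in $\lambda$ gives
$$\|Sh\|_p^p\le\frac{2^pp}{p-q}\,M^{p-q}B_0^q\,2^{-ka}\|h\|_p^p,$$
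which is the asserted bound.
\end{proof}

The second lemma involves only numbers.

\begin{lemma}\label{seqlemma}
Let $p>1$, $0<r\le p$ and $\eta,R>0$. For every finite sequence of numbers
$u_k\ge0$,
$$\Big(\sum_ku_k^r\Big)^{p/r}\le C_{p,r,\eta}\,[\log(3+R)]^{\frac pr-1}
\Big(\sum_ku_k^p+\frac1R\sum_{j\le k}2^{\eta(k-j)}u_j^{p-1}u_k\Big),$$
where the last sum is over all pairs $(j,k)$ with $j\le k$.
\end{lemma}

\begin{proof}
We may assume $r<p$. Choose $n$ with $u_n=\max_ku_k$, and let
$\omega_m=1+R^{-1}2^{\eta|m|}$. By H\"older's inequality,
$$\Big(\sum_ku_k^r\Big)^{p/r}\le
\Big(\sum_{m\in\bbZ}\omega_m^{-\frac r{p-r}}\Big)^{\frac pr-1}
\sum_k\omega_{k-n}u_k^p .$$
With $N=\eta^{-1}\log_2(3+R)$ we have
$\omega_m\ge\max\{1,2^{\eta(|m|-N)}\}$, so the sum in $m$ is at most
$2N+C_{p,r,\eta}$. Finally, since $u_n$ is the largest term,
$$\sum_k2^{\eta|k-n|}u_k^p\le
\sum_{k\ge n}2^{\eta(k-n)}u_n^{p-1}u_k+\sum_{j<n}2^{\eta(n-j)}u_j^{p-1}u_n,$$
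and the right hand side is a part of the sum over pairs in the statement.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{czthm}]
By monotone convergence and density we may suppose that there are only finitely
many $f_k$, each bounded with compact support. Put
$$w_k(x)=\frac{2^{kd}}{(1+2^k|x|)^{d+1}},\qquad u_k=2^{ka/p}\,w_k*|T_kf_k| .$$
Then $|2^{ka/p}P_kT_kf_k|\lc u_k$. As $\|w_k\|_1\lc1$, hypothesis \eqref{Lphyp}
gives
\begin{equation}\label{onescale}
\|u_k\|_p\lc A\|f_k\|_p .
\end{equation}

If $|x-y|\le2^{-j}$ then $w_j(x)\le2^{d+1}w_j(y)$, and consequently
$u_j(x)\le2^{d+1}u_j(y)$. Thus $u_j^{p-1}\lc\cA_j[u_j^{p-1}]$. The operator
$\cA_j$ is symmetric, so
$$\int u_j^{p-1}u_k\lc\int u_j^{p-1}\,\cA_ju_k\le\|u_j\|_p^{p-1}\|\cA_ju_k\|_p .$$
Since convolutions commute, $\cA_ju_k=2^{ka/p}w_k*\cA_j|T_kf_k|$. Hence
Lemma~\ref{avlemma} and \eqref{onescale} yield
\begin{equation}\label{twoscale}
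\int u_j^{p-1}u_k\lc A^{p-1}\cB\,2^{-\delta(k-j)}\|f_j\|_p^{p-1}\|f_k\|_p,
\qquad j\le k .
\end{equation}

Now apply Lemma \ref{seqlemma} to the numbers $u_k(x)$, with $\eta=\delta/2$
and $R=\cB/A$, and integrate in $x$. By \eqref{onescale} and \eqref{twoscale},
\begin{multline*}
\int\Big(\sum_ku_k^r\Big)^{p/r}\lc
A^p\Big[\log\Big(3+\frac\cB A\Big)\Big]^{\frac pr-1}\\
\times\Big(\sum_k\|f_k\|_p^p
+\sum_{j\le k}2^{-\delta(k-j)/2}\|f_j\|_p^{p-1}\|f_k\|_p\Big).
\end{multline*}
Because $\|f_j\|_p^{p-1}\|f_k\|_p\le\|f_j\|_p^p+\|f_k\|_p^p$, the sum over pairs
is $\lc\sum_k\|f_k\|_p^p$. Taking $p$th roots we obtain \eqref{concl}.
\end{proof}

\medskip
\noindent{\it Remarks.}
(i) What was estimated is the sequence of majorants $u_k$. Therefore
\eqref{concl} holds for any operators $P_k$ satisfying $|P_kg|\lc w_k*|g|$. They
need not be convolutions, and their kernels need not be smooth.

(ii) Conditions \eqref{excset} and \eqref{kernelhyp} were used only for cubes of
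diameter $2^{-j}$, $j\ge1$.

\section{Applications}\label{applsect}

The applications are due to Pramanik, Rogers and Seeger. We include the
simplest one, in order to complete the proof of \eqref{spherical}.

\subsection*{Spherical means}
Choose $\zeta$ with $\widehat\zeta\in C^\infty_c(\bbR^d\setminus\{0\})$ such
that $P_k\Pi_k=\Pi_k$ for $k\ge1$. Let $T_kf=\sigma*\zeta_k*f$ and $f_k=\Pi_kf$,
so that $P_kT_kf_k=\Pi_k(f*\sigma)$. The operators $T_k$ are uniformly bounded
on $L^\infty$, and the decay of $\widehat\sigma$ shows that their norms on $L^2$
are $O(2^{-k(d-1)/2})$. This gives \eqref{Lphyp} and \eqref{Lqhyp} with
$a=d-1$, $q=2$ and $2<p<\infty$.

For a cube $Q$ with center $x_Q$ and diameter $\rho$ let
$$\cE_Q=\big\{y:\big||y-x_Q|-1\big|\le2\rho\big\}.$$
Its measure is $O(\max\{\rho,\rho^d\})$, as required in \eqref{excset}. If
$x\in Q$ and $y\notin\cE_Q$, then $x-y$ has distance at least $\rho$ from the
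unit sphere. Hence
$$\int_{\bbR^d\setminus\cE_Q}|\sigma*\zeta_k(x-y)|\,dy
\lc\int_{|z|\ge\rho}|\zeta_k(z)|\,dz\lc(2^k\rho)^{-1},$$
which is \eqref{kernelhyp} with $\eps=1$. Theorem \ref{czthm}, together with the
trivial bound for $k=0$, now gives \eqref{spherical}.

\subsection*{Other operators}
The results in \cite[\S2]{PRS} on generalized Radon transforms, Fourier
integral operators and strongly singular integrals use only the statement of
Theorem \ref{czthm}, so their derivations are unchanged. The logarithm matters
for integrals over curves. There the operator is a sum of pieces indexed by
$\ell\ge0$, for which one can take $A\approx2^{-c\ell}$ with some $c>0$, while
$\cB$ is only known to be $O(2^{C\ell})$. The constant in \eqref{concl} is then
$O(2^{-c\ell}(1+\ell)^{1/r-1/p})$, which still decays exponentially in $\ell$.

\begin{thebibliography}{10}

\bibitem{ALW} B. An, W. Li and H. Wang,
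\emph{Endpoint maximal estimates for the half-wave propagator},
arXiv:2610.27004.

\bibitem{BGHS} D. Beltran, S. Guo, J. Hickman and A. Seeger,
\emph{Sobolev improving for averages over curves in $\bbR^4$},
arXiv:2102.08806.

\bibitem{Ca} A. Carbery,
\emph{Almost-orthogonality in the Schatten--von Neumann classes},
J. Operator Theory \textbf{62} (2009), 151--158.

\bibitem{CDIMW} Z. Chen, J. de Dios Pont, P. Ivanisvili, J. Madrid and H. Wang,
\emph{Almost-orthogonality in $L^p$ spaces: a case study with Grok},
arXiv:2605.05192.

\bibitem{FS} C. Fefferman and E. M. Stein,
\emph{$H^p$ spaces of several variables},
Acta Math. \textbf{129} (1972), 137--193.

\bibitem{GS} A. Ghosh and K. Shuin,
\emph{Variation bounds for averages over nondegenerate curves},
arXiv:2611.24746.

\bibitem{KV} R. Killip and M. Vi\c{s}an,
\emph{Nonlinear Schr\"odinger equations at critical regularity},
in: Evolution equations, Clay Math. Proc. \textbf{17}, Amer. Math. Soc., 2013,
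325--437.

\bibitem{LZ} S. Lee and S. Zhao,
\emph{The strong type endpoint estimate for the local spherical maximal function},
arXiv:2610.27803.

\bibitem{PRS} M. Pramanik, K. M. Rogers and A. Seeger,
\emph{A Calder\'on--Zygmund estimate with applications to generalized Radon
transforms and Fourier integral operators},
Studia Math. \textbf{202} (2011), 1--15; arXiv:1005.0827.

\bibitem{RS} K. M. Rogers and A. Seeger,
\emph{Endpoint maximal and smoothing estimates for Schr\"odinger equations},
J. Reine Angew. Math. \textbf{640} (2010), 47--66.

\end{thebibliography}

\end{document}
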